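\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\sH}{\mathsf{H}}
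\newcommand{\pt}{{}^{\mathfrak p}\tau}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\pD}{{}^{\mathfrak p}D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\codim}{codim}

\title[Integral perverse filtrations]{Integral perverse filtrations for generalized Kummer varieties of fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that the fibration $A^{[[n]]}\to C^{((n))}$ of a generalized Kummer variety has a multiplicative perverse filtration on rational cohomology. We prove multiplicativity with coefficients in an arbitrary commutative ring, for every $n$ and at the level of sheaves. Over $\BZ$ the filtration need not split, and the corresponding statement for general Lagrangian fibrations is false.
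\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Perverse filtrations}
Let $f:X\to B$ be a proper morphism of complex varieties and let $R$ be a commutative ring. We shift the middle perverse $t$-structure on $B$ by $\dim B$, so that the constant sheaf on a smooth $B$ lies in the heart. The \emph{perverse filtration with coefficients in $R$} is
\[
P_kH^*(X,R)=\mathrm{Im}\big(H^*(B,\pt_{\le k}Rf_*R_X)\to H^*(X,R)\big).
\]
It is \emph{multiplicative} if $P_k\cup P_l\subset P_{k+l}$ for all $k,l$. For $R=\BQ$ and equidimensional $f$, these are the conventions of \cite{Zh}.

\subsection{The $P=W$ conjecture and multiplicativity}
Interest in multiplicativity comes from the $P=W$ conjecture \cite{dCHM}, which for $\mathrm{GL}_n$ is equivalent to multiplicativity for the Hitchin fibration \cite{dCMS}. With rational coefficients, multiplicativity was proved by Shen--Yin \cite{SY} for compact hyper-K\"ahler manifolds, and by Zhang \cite{Zh} for generalized Kummer varieties of fibered surfaces. Maulik--Shen--Yin \cite{MSY1} treated compactified Jacobians, Larsen \cite{La} compactified Prym fibrations, and Wen \cite{Wen} the $\mathrm{SL}_n$ Hitchin fibration. More recently, Wang--Wang--Yu \cite{WWY} obtained sheaf-theoretic multiplicativity for Ng\^o fibrations, and Maulik--Shen--Yin \cite{MSY2} constructed multiplicative decompositions for many Lagrangian fibrations.

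These proofs need coefficients of characteristic zero. They use Hodge theory, Chern characters, or the decomposition and relative hard Lefschetz theorems.

\subsection{Generalized Kummer varieties}
Let $A$ be a connected commutative algebraic group of dimension $2$, with a proper surjective morphism to a quasi-projective curve $C$. The generalized Kummer variety $A^{[[n]]}\subset A^{[n]}$ parametrizes the subschemes of length $n$ with sum zero. Write $C^{((n))}$ for its image in the symmetric product $C^{(n)}$, and $h':A^{[[n]]}\to C^{((n))}$ for the induced map. Our main result removes every restriction on the coefficients from \cite[Theorem 4.10]{Zh}.

\begin{thm}[Theorem \ref{main}]\label{intro1}
For every $n$ and every commutative ring $R$, the perverse filtration of $h'$ on $H^*(A^{[[n]]},R)$ is multiplicative. More precisely, the cup product on $K=Rh'_*R$ induces morphisms
\[
\pt_{\le k}K\otimes^L_R\pt_{\le l}K\to\pt_{\le k+l}K .
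\]
Moreover, the perverse cohomology sheaves of $Rh'_*\BZ$ are torsion-free.
\end{thm}

This includes $R=\BZ$, and $R=\BF_p$ for the primes $p$ dividing $n$. We prove the same statement for compactified Jacobian and Prym fibrations of integral locally planar curves (Theorem \ref{prym}). For squarefree $n\ge3$, the cohomological statement extends to all Lagrangian fibrations of generalized Kummer type of dimension $2n-2$ (Corollary \ref{deftype}).

Two further statements that one would expect from the rational theory are false.

\begin{thm}[Propositions \ref{nosplit} and \ref{counter}]\label{intro2}
\leavevmode
\begin{enumerate}
\item Let $A=E\times\BC$, with $E$ an elliptic curve. Then $H^4(A^{[[3]]},\BZ)$ is free, but its subgroup $P_2H^4$ is not saturated. So the integral perverse filtration has no splitting, and the decomposition theorem fails for $Rh'_*\BZ$.
\item For $R=\BF_2$ and for $R=\BZ$, there is a Lagrangian fibration between smooth projective varieties whose perverse filtration with coefficients in $R$ is not multiplicative.
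\end{enumerate}
\end{thm}

By (1), the integral filtration cannot be recovered from the rational one, even on a torsion-free cohomology group.

The proof of Theorem \ref{intro1} has three ingredients. The first is an obstruction theory for the cup product (Theorem \ref{criterion}), which is the argument of \cite{WWY} adapted to $\BZ$. It requires a bound on stalks and a freeness property. Over $\BQ$ these come from relative hard Lefschetz and from \cite{Ngo}. The second ingredient, and the main new one, is an integral stalk bound for abelian coverings of compactified Jacobians (Proposition \ref{bound}). The third is a deformation of $h'$ to the fibration studied by Debarre \cite{De}, where the freeness property holds integrally.

Section 2 contains the general results on perverse filtrations. Section 3 treats compactified Jacobians. Section 4 proves Theorems \ref{intro1} and \ref{intro2}.

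\section{Perverse filtrations}

We use the analytic topology, and all tensor products of complexes are derived. The standard $t$-structure is written $D^{\le k},D^{\ge k}$. With our normalization, $\CF\in\pD^{\le0}$ means $i_S^*\CF\in D^{\le\codim S}$ for all strata $S$, and $\CF\in\pD^{\ge0}$ means $i_S^!\CF\in D^{\ge\codim S}$. A \emph{perverse sheaf} is an object of this heart. Nearby cycles, vanishing cycles and non-characteristic pull-backs are $t$-exact, and so is $\iota_*[-e]$ for a closed embedding $\iota$ of codimension $e$. These facts do not require finitely generated stalks; see \cite[Chapter X]{KS} and \cite[Chapter 6]{Sch}.

A perverse sheaf over $\BZ$ is \emph{torsion-free} if multiplication by each nonzero integer is a monomorphism. Verdier duality preserves this class, up to the normalizing shift \cite[3.3]{BBD}.

\begin{defn}
Let $f:X\to B$ be proper, $K=Rf_*\BZ$ and $\CP^k=\pH^k(K)$. We call $f$ \emph{integrally multiplicative} if all $\CP^k$ are torsion-free and all compositions
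\begin{equation}\label{obs}
\pt_{\le k}K\otimes\pt_{\le l}K\xrightarrow{\ \cup\ }K\to\pt_{>k+l}K
\end{equation}
vanish.
\end{defn}

\begin{prop}\label{coeff}
Let $f$ be integrally multiplicative.
\begin{enumerate}
\item For every commutative ring $R$ we have $\pt_{\le k}Rf_*R=(\pt_{\le k}K)\otimes R$. The analogue of \eqref{obs} over $R$ vanishes, and $P_\bullet H^*(X,R)$ is multiplicative.
\item If $g:B\to B'$ is finite and surjective, then $g\circ f$ is integrally multiplicative.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a stratum of codimension $c$. Since $\CP^k\otimes\BZ/m$ is perverse for all $m$, the sheaf $\mathcal H^c(i_S^!\CP^k)$ is torsion-free. The functors $i_S^*$ and $i_S^!$ commute with $-\otimes R$, so $\CP^k\otimes R$ is perverse. Now (1) follows by tensoring \eqref{obs} with $R$. Part (2) holds because $g_*$ is $t$-exact and lax monoidal.
\end{proof}

\begin{prop}\label{special}
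Consider $\CX\xrightarrow{f}\CB\xrightarrow{t}\Delta$, where $f$ is proper and $\CX,\CB$ are smooth over the smooth curve $\Delta$. Let $0\in\Delta$.
\begin{enumerate}
\item If $f$ is integrally multiplicative over $\Delta\setminus0$, then so is $f_0:\CX_0\to\CB_0$.
\item If $t$ is proper, the filtrations $P_\bullet H^*(\CX_s,R)$, $s\in\Delta$, are preserved by parallel transport.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i:\CB_0\to\CB$ be the inclusion. The vanishing cycles of $K$ along $t$ are zero. By $t$-exactness, the same holds for its perverse truncations and cohomology sheaves. On these objects the specialization map $i^*\to\psi_t$ is therefore an isomorphism. Thus $i^*\pt_{\le k}K=\pt_{\le k}i^*K$, and $\pH^k(i^*K)=\psi_t\CP^k$ is torsion-free.

Let $\omega$ be the morphism \eqref{obs} for $f$. The corresponding morphism for $f_0$ is $i^*\omega$. Its composition with the isomorphism $i^*\pt_{>k+l}K\to\psi_t\pt_{>k+l}K$ factors through $\psi_t\omega=0$. This proves (1).

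For (2), the same argument shows that $Rt_*\pt_{\le k}Rf_*R$ has no vanishing cycles at any point. So it is locally constant, with stalks $R\Gamma(\CB_s,\pt_{\le k}Rf_{s*}R)$.
\end{proof}

The proof of the next theorem follows the strategy of \cite[Section 3]{WWY}.

\begin{thm}\label{criterion}
Let $f:X\to B$ be a proper morphism between smooth varieties of pure dimensions $N+d$ and $N$. Let $g:G\to B$ be a smooth commutative group scheme with connected fibers, acting on $X$. Assume the following.
\begin{enumerate}
\item[(i)] Each $\CP^k$ is torsion-free and lies in $D^{\le k}$.
\item[(ii)] There is a stratification of $B$ with this property. For $b$ in a stratum of codimension $c$, there are $r\ge2(d-c)$ and classes
\[
\gamma_1,\dots,\gamma_r\in H_1(G_b,\BZ),\qquad\theta_1,\dots,\theta_r\in H^1(X_b,\BZ),
\]
such that $\langle\gamma_i,\theta_j\rangle=\delta_{ij}$ under every orbit map $G_b\to X_b$.
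\end{enumerate}
Then $f$ is integrally multiplicative.
\end{thm}

\begin{proof}
Put $\sH=Rg_!g^!\BZ$; its stalk at $b$ is the chain complex of $G_b$. Condition (ii) survives refinement, so we may assume that the stratification is a Whitney stratification adapted to $K$ and $\sH$.

\emph{Step 1: costalks.} Let $b$ lie in a stratum $S$ of codimension $c$. Since $R\mathcal Hom(K,\BZ_B)=K[2d]$ and the $\CP^k$ are torsion-free, we have $\CP^k=R\mathcal Hom(\CP^{2d-k},\BZ_B)$. By (i),
\[
(i_S^!\CP^k)_b=R\Hom(\CP^{2d-k}_b,\BZ)[-2c]\in D^{\ge k-2(d-c)} .
\]
Near $b$, the class $\gamma_i$ acts on $K$ as a derivation of degree $-1$, and $\theta_j$ acts by cup product. They induce operators $\CP^k\to\CP^{k-1}$ and $\CP^k\to\CP^{k+1}$. Each of the two families satisfies the relations of an exterior algebra, and $\gamma_i\theta_j+\theta_j\gamma_i=\delta_{ij}$. These relations define the matrix algebra $\mathrm{End}_\BZ\bigwedge(\theta_1,\dots,\theta_r)$. Hence, near $b$,
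\begin{equation}\label{free}
\bigoplus_k\CP^k={\textstyle\bigwedge}(\theta_1,\dots,\theta_r)\otimes\bigoplus_k\CQ^k,\qquad\CQ^k=\bigcap_i\ker\gamma_i\subset\CP^k .
\end{equation}
In particular $\CQ^k$ is isomorphic to a summand of $\CP^{k+r}$. Therefore
\begin{equation}\label{costalk}
(i_S^!\CQ^k)_b\in D^{\ge k}.
\end{equation}

\emph{Step 2: filtered modules.} We work in the derived $\infty$-category of sheaves on $B$, with filtered objects as in \cite{GP}. There $\sH$ is a bialgebra, $K$ is an $\sH$-module, and the cup product is $\sH$-linear for the diagonal action on $K\otimes K$.

Filter $\sH$ by standard truncations and $K$ by perverse truncations. We have $D^{\le a}\otimes\pD^{\le a'}\subset\pD^{\le a+a'}$. By the universal property of truncation, the product and the action lift to filtered objects, with all their coherences. The coproduct lifts as well: the cohomology sheaves of $\sH$ are flat, so the tensor product filtration on $\sH\otimes\sH$ is its truncation filtration. Thus $K\otimes K$, with the tensor product filtration, is a filtered $\sH$-module.

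Its bar resolution gives a cosimplicial filtered complex
\[
\CE^q=R\mathcal Hom(\sH^{\otimes q}\otimes K\otimes K,K),
\]
where $F_w\CE^q$ is the complex of maps that raise the filtration by at most $w$. The cup product is a class in $H^0(B,\Tot\CE)$. If $\Tot(\CE/F_0\CE)\in D^{\ge1}$, then its image in $H^0(B,\CE^0)$ lifts to $F_0\CE^0$, and \eqref{obs} vanishes.

Each $\CE^q$ is finitely filtered, and $\gr_w\CE^q\in D^{\ge w-2N}$ uniformly in $q$. So $\Tot(\CE/F_w\CE)\in D^{\ge1}$ for large $w$, and it is enough to show that $\Tot\gr_w\CE\in D^{\ge2w}$ for all $w$. This may be checked after applying $i_S^!$ for each stratum $S$.

\emph{Step 3: the estimate.} The complex $i_S^!\Tot\gr_w\CE$ is locally constant. Its stalk at $b$ is the weight $w$ part of $R\Hom_H(V\otimes V,W)$, where
\[
V_k=\CP^k_b[-k],\qquad W_k=(i_S^!\CP^k)_b[-k],\qquad H=\gr\sH_b .
\]
The weight $-q$ part of $H$ is concentrated in degree $-q$. So $H$ is formal, and it is the exterior algebra on $H_1(G_b,\BZ)$. Write $H=H'\otimes H''$, where $H'=\bigwedge(\gamma_1,\dots,\gamma_r)$ and $H''$ is the exterior algebra on a complement.

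By \eqref{free}, $W$ is the $H'$-module coinduced from $W'=\bigoplus_k(i_S^!\CQ^k)_b[-k]$. Hence
\[
R\Hom_{H'}(V\otimes V,W)=R\Hom_\BZ(V\otimes V,W').
\]
We have $(V\otimes V)_k\in D^{\le2k}$ by (i), and $W'_k\in D^{\ge2k}$ by \eqref{costalk}. So the weight $w$ part of this complex lies in $D^{\ge2w}$.

Finally, $R\Hom_H$ is computed from $R\Hom_{H'}$ by the Koszul resolution of $H''$ as a bimodule over itself. The $s$-th term of that resolution is free on generators of weight $-s$ and total degree $-2s$. Its contribution in weight $w$ lies in $D^{\ge2(w-s)+2s}=D^{\ge2w}$, as required.
\end{proof}

\section{Compactified Jacobians of planar curves}

\subsection{Versal families}
Let $\Sigma$ be an integral projective curve with planar singularities, and let $\tilde\Sigma$ be its normalization. A \emph{versal family} is a deformation $\Sigma_U\to U$ of $\Sigma=\Sigma_0$ over a ball, which induces a versal deformation of the singularities. We shrink $U$ freely, and we fix a section $o$ in the smooth locus. Let $f:Y\to U$ be the relative compactified Jacobian, with its action of the relative Jacobian $J$. Different degrees are identified by means of $o$. Write $\delta(u)$ for the difference between the arithmetic and geometric genus of $\Sigma_u$. We use the following facts.

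\begin{enumerate}
\item[(V1)] The map $f$ is flat with integral fibers. The Hilbert scheme $\Sigma_u^{[k]}$ has dimension $k$. The Abel map $\alpha:\Sigma_U^{[k]}\to Y$, $Z\mapsto I_Z(k\,o)$, is smooth for large $k$ \cite{AIK,AK}.
\item[(V2)] The space $Y$ is smooth. There is a subspace of $T_uU$ of codimension $\delta(u)$ that lies in the image of $df$ at every point of $Y_u$ \cite[Sections B and C]{FGS}.
\item[(V3)] The locus $\{\delta\ge c\}$ has pure codimension $c$. The general point of each component is a nodal curve with exactly $c$ nodes \cite{DH}.
\item[(V4)] Suppose that $\Sigma_u$ is nodal with $c\ge0$ nodes; we then call $u$ \emph{nodal}. The smoothing parameters $t_1,\dots,t_c$ are part of a coordinate system at $u$. Near a sheaf that fails to be locally free exactly at the nodes $i\in I$, the map $f$ is given by $t_i=a_ib_i$ for $i\in I$, and by a projection in the other coordinates \cite{CKV}.

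The sheaves with $I=\{1,\dots,c\}$ form a torsor $\tilde J_u$ under $\Pic^0(\tilde\Sigma_u)$. Along it, $a_i$ and $b_i$ are coordinates on line bundles $N_i$ and $N_i^{-1}$. Here $N_i$ is the difference of the Poincar\'e bundles at the two points over the $i$-th node, so it is topologically trivial. The torus $\BG_m^c\subset J_u$ acts on $N_i$ through its $i$-th coordinate, with weight $\pm1$.
\end{enumerate}

Our coefficient rings in this section are $\BZ$ and group rings of lattices. We call a constructible complex $\CF$ on $U$ \emph{admissible} if its singular support satisfies
\[
\dim\big(SS(\CF)\cap T_u^*U\big)\le\delta(u)\qquad\text{for all }u .
\]
For nodal $u$ with $c$ nodes, put
\[
\Phi_u(\CF)=\big(R\Gamma_{\{\mathrm{Re}(t_1+\dots+t_c)\ge0\}}\CF\big)_u[c].
\]
The next lemma reduces questions about admissible complexes to nodal curves, in the manner of Migliorini--Shende \cite{MiS1,MiS2}.

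\begin{lem}\label{morse}
Admissibility is preserved by cones, perverse truncations and perverse subquotients. On admissible complexes the functors $\Phi_u$ are $t$-exact, and $\CF=0$ if all $\Phi_u(\CF)$ vanish. For a local system $\mathcal L$ on $Y$, the complex $Rf_*\mathcal L$ is admissible and
\begin{equation}\label{thom}
\Phi_u(Rf_*\mathcal L)=R\Gamma(\tilde J_u,\mathcal L)[-c].
\end{equation}
\end{lem}

\begin{proof}
The set $SS(\CF)$ is a union of conormal varieties $T_Z^*U$. Microlocal stalks at generic conormal vectors are $t$-exact, and they detect which $Z$ occur \cite[Sections 8.5 and 10.3]{KS}. This gives the first assertion.

If $\CF$ is admissible, then $\delta\ge\codim Z$ on each such $Z$. By (V3), $Z$ is a component of some $\{\delta\ge c\}$, and its general point is nodal. Near a nodal $u$, these $Z$ are coordinate subspaces, and $\sum dt_i$ is conormal only to the smallest one. So $\Phi_u$ is the microlocal stalk along that subspace, which proves the second assertion.

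The complex $Rf_*\mathcal L$ is admissible by (V2). Over a normal slice at $u$, the function $\mathrm{Re}\sum t_i$ is Morse--Bott by (V4), with critical manifold $\tilde J_u$ and negative bundle $\bigoplus N_i$. So \eqref{thom} is the Thom isomorphism.
\end{proof}

\begin{lem}\label{pullback}
Let $\varphi:B\to U$ be a holomorphic map from a manifold, such that $B\times_UY$ is smooth. Then $\varphi^*$ is $t$-exact on admissible complexes, and $\varphi^{-1}\{\delta\ge c\}$ has codimension at least $c$.
\end{lem}

\begin{proof}
Since $f$ is flat, the hypothesis says that $\varphi$ is transverse to $f$. So $\varphi$ is non-characteristic for $Rf_*\BZ$. By \eqref{thom}, $SS(Rf_*\BZ)$ contains $T^*_ZU$ for every component $Z$ of every $\{\delta\ge c\}$. Thus $\varphi$ is non-characteristic for all admissible complexes.

The map $B\times_UT_Z^*U\to T^*B$ is then finite with isotropic image. The fibers of $T_Z^*U\to Z$ have dimension at least $c$. Hence $\dim\varphi^{-1}(Z)+c\le\dim B$.
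\end{proof}

\subsection{Hilbert schemes of points}
We begin with constant coefficients. The comparison with Hilbert schemes is modeled on the rational Macdonald formula of \cite{MY,MiS1}.

\begin{prop}\label{hilb}
We have $\pH^k(Rf_*\BZ)\in D^{\le k}$ for all $k$. The Abel map induces an isomorphism $H^1(Y,\BZ)\cong H^1(\Sigma,\BZ)$.
\end{prop}

\begin{proof}
Let $\rho_k:H_k=\Sigma_U^{[k]}\to U$ be the relative Hilbert scheme. We first check that
\[
H_k\times_UJ\to Y,\qquad(Z,\mathcal L)\mapsto\alpha(Z)\otimes\mathcal L,
\]
is smooth. By equivariance we may take $\mathcal L=\alpha(Z')$, with $Z'$ a general divisor of large degree $m$ in the smooth locus. Near $(Z,Z')$, the space $H_k\times_UH_m$ is isomorphic to $H_{k+m}$. By (V1) it is smooth there over both $H_k\times_UJ$ and $Y$, which proves the claim.

The projection $H_k\times_UJ\to H_k$ is also smooth. So $H_k$ is smooth, and $R\rho_{k*}\BZ$ is admissible by (V2). By smooth base change, $\alpha^*$ carries the vanishing cycles on $Y$ of any function on $U$ to its vanishing cycles on $H_k$.

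Let $H_k^\circ\subset H_k$ be the open set of subschemes disjoint from $o$. Its complement is the divisor $H_{k-1}$. Near a subscheme of length $j$ at $o$, we have $H_k\cong H_{k-j}\times\BC^j$ over $U$, and this divisor is a coordinate hyperplane in $\BC^j$. Let $V_k$ be the derived direct image of $\BZ_{H_k^\circ}$ on $U$. The Gysin triangle
\[
R\rho_{k-1*}\BZ[-2]\to R\rho_{k*}\BZ\to V_k
\]
shows that $V_k$ is admissible, and that $V_k\in D^{\le2k}$ by (V1).

We claim that $\alpha^*:\pt_{\le k}Rf_*\BZ\to V_k$ is an isomorphism. Let $u$ be nodal with $c$ nodes. An ideal lies over $\tilde J_u$ exactly when it is the product of the conductor with an ideal of $\tilde\Sigma_u$. So $\alpha^{-1}(\tilde J_u)\cap H_k^\circ=(\tilde\Sigma_u\setminus o)^{(k-c)}$, which is empty for $k<c$. By the two preceding paragraphs, $\Phi_u(Rf_*\BZ)\to\Phi_u(V_k)$ is the pull-back
\[
R\Gamma(\tilde J_u,\BZ)[-c]\to R\Gamma\big((\tilde\Sigma_u\setminus o)^{(k-c)},\BZ\big)[-c].
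\]
Up to homotopy, the $m$-th symmetric product of a once-punctured curve is the $m$-skeleton of its Jacobian, for the product cell structure \cite{Ong}. So this map is an isomorphism in degrees $\le k$, and its target vanishes in higher degrees. Lemma \ref{morse} proves the claim.

Thus $\pt_{\le k}Rf_*\BZ\in D^{\le2k}$ for all $k$, which gives the first assertion. The case $k=1$ gives $H^1(Y)=H^1(\Sigma_U\setminus o)=H^1(\Sigma)$.
\end{proof}

\subsection{Abelian coverings}
Put $\pi=H_1(\Sigma,\BZ)$ and $\Lambda=\BZ[\pi]$. By Proposition \ref{hilb}, $\pi$ is $H_1(Y,\BZ)$ modulo torsion. So a finitely generated $\Lambda$-module $M$ defines a local system on $Y$. We write
\[
K_M=Rf_*M=K_\Lambda\otimes_\Lambda M,\qquad\CN^m=\pH^m(K_\Lambda).
\]

Choose a partition of the set of branches at each singular point of $\Sigma$, and separate the blocks. The first homology of the resulting partial normalization is a direct summand $L\subset\pi$. We call these subgroups \emph{flats}, and put $\Lambda_L=\BZ[\pi/L]$. A flat contains $H_1(\tilde\Sigma)$, and modulo this group it is spanned by the differences of branches in a common block. In particular it determines the partition.

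For $u\in U$, let $L_u\subset\pi$ be the image of $H_1(J_u)$ under an orbit map. All orbit maps are homotopic because $Y_u$ is connected. Also $H_1(J_u)$ is generated by loops in the smooth locus of $\Sigma_u$. Hence
\begin{equation}\label{Lu}
L_u=\mathrm{Im}\big(H_1(\tilde\Sigma_u)\to H_1(\Sigma_U)=\pi\big).
\end{equation}
The irreducible components of $\Sigma_u$ in a Milnor neighborhood of each singular point of $\Sigma$ partition the branches there. Collapsing their normalizations to points shows that $L_u$ is the flat of this partition.

For nodal $u$, the real torus $\tilde J_u$ is a product of two tori. The fundamental group of one maps isomorphically to $L_u$, and that of the other maps to zero. By \eqref{thom},
\begin{equation}\label{split}
\Phi_u(K_\Lambda)\ \text{is a direct sum of shifts of }\Lambda_{L_u}.
\end{equation}

Let $\CN$ be an admissible perverse sheaf of $\Lambda$-modules, and let $\Inv_L\CN$ be the subobject fixed by a flat $L$. Define
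\[
\CN_L=\Inv_L\CN\Big/\sum_{\text{flats }L'\supsetneq L}\Inv_{L'}\CN .
\]
This is a perverse sheaf of $\Lambda_L$-modules. It is functorial in $\CN$, and its formation commutes with the exact functors $\Phi_u$. The module $\Inv_L\Lambda_{L_u}$ is $\Lambda_{L_u}$ if $L\subset L_u$, and zero otherwise. Therefore
\begin{equation}\label{part}
\Phi_u(\CN^m_L)=\begin{cases}\Phi_u(\CN^m)&\text{if }L_u=L,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{filtration}
The perverse sheaf $\pH^k(K_M)$ has a finite increasing filtration with graded pieces
\[
\CN_L^{k+q}\otimes_{\Lambda_L}H_q(L,M),\qquad L\text{ a flat},\quad0\le q\le\rk L,
\]
arranged by increasing $q$.
\end{lem}

\begin{proof}
Order the flats by decreasing rank. By \eqref{part} and Lemma \ref{morse}, the partial sums of the $\Inv_L\CN^m$ filter $\CN^m$ with graded pieces $\CN_L^m$. So $K_M$ is an iterated extension, by increasing $m$, of the complexes
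\[
\CN_L^m\otimes_{\Lambda_L}(\Lambda_L\otimes_\Lambda M)[-m].
\]
Refine this tower by the truncations of $\Lambda_L\otimes_\Lambda M$. The new pieces are $\CN_L^m\otimes_{\Lambda_L}H_q(L,M)[q-m]$. They are admissible, and they are shifted perverse sheaves because each $\Phi_u(\CN_L^m)$ is free over $\Lambda_L$.

It remains to see that all connecting maps on perverse cohomology vanish. Apply $\Phi_u$. Only the pieces with $L=L_u$ survive. By \eqref{split}, the tower becomes a direct sum of shifted truncation towers of $\Lambda_L\otimes_\Lambda M$, and these have zero connecting maps on cohomology.
\end{proof}

The next lemma is an integral form of endoscopy. The use of equivariant localization for such comparisons goes back to \cite{GKM,LN}. Primes indicate the objects attached to $\Sigma'$.

\begin{lem}\label{endoscopy}
Let $L\ne\pi$ be a flat. There are a partial normalization $\Sigma'\to\Sigma$ that lowers $\delta$ by some $e>0$ and has $L$ as a flat, versal families for $\Sigma$ and $\Sigma'$, and a closed embedding $\iota:(U',0)\to(U,0)$ of codimension $e$, such that
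\[
\CN_L^m\cong\iota_*\big((\CN')_L^{m-e}\otimes_{\Lambda'}\Lambda\big)[-e]\qquad\text{for all }m.
\]
\end{lem}

\begin{proof}
\emph{The families.} Choose a singular point $x$ at which the partition of $L$ has at least two blocks. On a bidisc around $x$, write the equation of $\Sigma$ as a product $g_1g_2$ of Weierstrass polynomials, where $g_1$ defines one block. Let $\Sigma'$ be obtained by separating $\{g_1=0\}$ from $\{g_2=0\}$. Let $m_1,\dots,m_e$ be monomials forming a basis of $\CO_{\BC^2,x}/(g_1,g_2)$. Consider
\[
g_u=(g_1+v_1)(g_2+v_2)+\sum_{i=1}^es_im_i,
\]
where $v_1,v_2$ range over small polynomials of degree at most a large fixed number. The tangent directions of this family span the Tjurina algebra, so it is versal.

Local deformations of a reduced curve extend to global ones. So there is a versal family $\Sigma_U$ with this equation near $x$, in which $v_1,v_2,s$ and versal parameters for the other singular points are part of a coordinate system. Put $U'=\{s=0\}$. Separating the two factors of $g_u$ over $U'$ gives a versal family for $\Sigma'$. Push-forward of sheaves gives a map $Y'\to Y$. It induces the inclusion $\pi'\subset\pi$, as one sees from the orbit maps at a general point of $U'$.

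Every nodal $u$ with $L_u=L$ lies in $U'$. Indeed, for such $u$ the boundary circles of $\{g_2=0\}$ deform to the boundary of a union of components of $\{g_u=0\}$. Let $\tilde g_2$ be the Weierstrass polynomial of this union. It is close to $g_2$ by the maximum principle, and it divides $g_u$. So $\sum s_im_i$ lies in the ideal $(g_1+v_1,\tilde g_2)$. The matrix of total residues of $m_im_j$ with respect to this pair of functions is close to the one for $(g_1,g_2)$, which is invertible by local duality. Hence $s=0$.

\emph{A circle action.} Over $U'$, the unit equal to $\lambda$ on the first factor and to $1$ on the second defines a subgroup $\BG_m\subset\ker(J\to J')$. The kernel of $\exp:\Lie J\to J$ is \'etale over $U$, so the period of this $\BG_m$ extends to a section over $U$. Its real multiples define an action of a circle $\BT$ on $Y$ over $U$, which fixes the image of $Y'$.

Since $\BT$ has a fixed point, the local system $\Lambda$ extends to the Borel construction of $Y$. Let $K^\BT$ be its derived direct image on $U$. In any fixed range of degrees we may use a finite-dimensional approximation to the Borel construction. Then $K^\BT$ is an iterated extension of shifts of $K_\Lambda$, so it is admissible. Let $\epsilon$ generate $H^2(B\BT,\BZ)$. There are two morphisms
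\begin{equation}\label{roof}
K_\Lambda\longleftarrow K^\BT\longrightarrow\iota_*(K'_{\Lambda'}\otimes_{\Lambda'}\Lambda)[-2e].
\end{equation}
The left one forgets equivariance. The right one restricts to $Y'$ and takes the coefficient of $\epsilon^e$.

\emph{Comparison.} Apply $\pH^m(-)_L$ to \eqref{roof}. The two targets become the two sides of the asserted isomorphism. By \eqref{part}, $\Phi_u$ kills both unless $L_u=L$.

Suppose that $L_u=L$, so that $u\in U'$. Exactly $e$ of the $c$ nodes of $\Sigma_u$ are separated in $\Sigma'_u$. The circle fixes $\tilde J_u$. It acts with weight $\pm1$ on the bundles $N_i$ of these $e$ nodes, and trivially on the others. Hence
\[
\Phi_u\big(\pH^m(K^\BT)_L\big)=\bigoplus_{j\ge0}H^{m-c-2j}(\tilde J_u,\Lambda)\,\epsilon^j .
\]
The left map sets $\epsilon=0$. On $Y'$ the critical manifold is again $\tilde J_u$, and the negative bundle is the sum of the remaining $c-e$ line bundles. So restriction to $Y'$ multiplies by the equivariant Euler class of the first $e$ line bundles. They are topologically trivial, so this class is $\pm\epsilon^e$. Thus, up to sign, the right map also sets $\epsilon=0$.

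By Lemma \ref{morse}, the two maps out of $\pH^m(K^\BT)_L$ are epimorphisms with the same kernel. Their targets are therefore isomorphic.
\end{proof}

\begin{prop}\label{bound}
For every flat $L$ and every $m$, the stalk $(\CN_L^m)_0$ lies in $D^{\le m-\rk L}$.
\end{prop}

\begin{proof}
Every versal family is pulled back from the miniversal deformation of $\Sigma$. By Lemma \ref{pullback}, the statement does not depend on the family. We argue by induction on $\delta(0)$.

If $L\ne\pi$, Lemma \ref{endoscopy} and the induction hypothesis place the stalk in degrees at most $(m-e-\rk L)+e=m-\rk L$.

For $L=\pi$ we use a second induction on $m$. Put $k=m-\rk\pi$ and apply Lemma \ref{filtration} with $M=\BZ$. The last graded piece is $\CN_\pi^m$, so there is an exact sequence of perverse sheaves
\[
0\to\mathcal K\to\pH^k(Rf_*\BZ)\to\CN_\pi^m\to0 .
\]
Each graded piece of $\mathcal K$ involves some $\CN_{L}^{k+q}$ with $q\le\rk L$, where either $L\ne\pi$ or $k+q<m$. By the cases already known, $\mathcal K_0\in D^{\le k}$. The middle term lies in $D^{\le k}$ by Proposition \ref{hilb}. Hence $(\CN_\pi^m)_0\in D^{\le k}$.
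\end{proof}

\subsection{Compactified Prym fibrations}

\begin{thm}\label{prym}
Consider a flat projective family of integral locally planar curves over a smooth variety $B$. Let $J$ be its Jacobian, and assume that its compactified Jacobian $Y_B$ is smooth. Let $J\to\CA$ be a surjective homomorphism to an abelian scheme over $B$, and let $\sigma:Y_B\to\CA$ be a $J$-equivariant morphism. Then $X=\sigma^{-1}(0)$ is smooth, and $h:X\to B$ is integrally multiplicative.
\end{thm}

The case $\CA=0$ is the compactified Jacobian fibration itself.

\begin{proof}
Let $g$ be the arithmetic genus, $a$ the relative dimension of $\CA$, and $d=g-a$. Fix $b\in B$, let $\Sigma$ be the curve over $b$, and put $\Gamma=H_1(\CA_b,\BZ)$. Over a small ball $V\ni b$, the family is pulled back from a versal family by a map $\varphi:V\to U$.

Choose a subbundle $W\subset\Lie J|_V$ that maps isomorphically to $\Lie\CA|_V$. The map $W\times_VX_V\to Y_V$, $(w,x)\mapsto\exp(w)\cdot x$, is the pull-back of the $\Gamma$-covering $\Lie\CA\to\CA$. So $X$ is smooth of dimension $\dim B+d$. Taking direct images with compact support gives
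\[
Rh_*\BZ|_V=\varphi^*K_M[2a],\qquad M=\BZ[\Gamma],
\]
where $\pi$ acts through $\sigma_*:\pi\to\Gamma$.

The image of $H_1(J_b)$ has finite index in $\Gamma$. By \eqref{Lu}, the same holds for the image of $H_1(\tilde\Sigma)$, and hence for that of every flat $L$. Thus $H_q(L,M)$ is a direct sum of copies of $\bigwedge^q\ker(L\to\Gamma)$. It is torsion-free, and it vanishes for $q>\rk L-2a$.

Now apply Lemma \ref{filtration} to $\pH^{k+2a}(K_M)$. Its graded pieces are torsion-free, as one checks with the functors $\Phi_u$. By Proposition \ref{bound}, their stalks at $0$ lie in degrees at most $k+2a+q-\rk L\le k$. Together with Lemma \ref{pullback}, this proves condition (i) of Theorem \ref{criterion}.

For (ii), let $G$ be the fiberwise identity component of $\ker(J\to\CA)$. Stratify $B$ so that $\delta$ is constant on strata. If $b$ lies in a stratum of codimension $c$, then $\delta(b)\le c$ by Lemma \ref{pullback}. We have $H_1(G_b)=\ker(H_1(J_b)\to\Gamma)$. By \eqref{Lu}, its image in $\pi$ under any orbit map is $\ker(H_1(\tilde\Sigma)\to\Gamma)$. This is a direct summand of $\pi$, of rank
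\[
r=2(g-\delta(b)-a)\ge2(d-c).
\]
Lift a basis of it to classes $\gamma_i\in H_1(G_b)$. Extend the dual basis to elements of $\Hom(\pi,\BZ)=H^1(Y_b,\BZ)$, and let the $\theta_j$ be their restrictions to $X_b$. Theorem \ref{criterion} now applies.
\end{proof}

\section{Generalized Kummer varieties for fibered surfaces}

\subsection{Reduction to product surfaces}
Let $A\to C$ be as in the introduction, and assume $n\ge2$. By \cite[Propositions 4.1 and 4.4]{Zh}, the map factors through a surjective homomorphism $A\to B$ whose kernel is an elliptic curve $E$. Here $B$ is an elliptic curve, $\BC$ or $\BC^*$. The variety $B^{((n))}$ of effective divisors of degree $n$ with sum zero is $\BP^{n-1}$ or $\BA^{n-1}$, and $B^{((n))}\to C^{((n))}$ is finite and surjective.

\begin{lem}\label{product}
There is a homeomorphism $(E\times B)^{[[n]]}\cong A^{[[n]]}$ over $B^{((n))}$.
\end{lem}

\begin{proof}
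Let $\tilde A\to A$ be the covering given by a complement to $\pi_1(E)$ in $\pi_1(A)$. It is an extension of $B$ by $\BC$, as a complex Lie group. For $D\in B^{((n))}$, the sections $s:D\to\tilde A$ form an affine space under $H^0(\CO_D)$. The sum of the cycle $s_*[D]$ lies in $\BC$. It is an affine function of $s$, whose linear part is the trace. So the sections with sum zero form an affine bundle over $B^{((n))}$, and this bundle has a continuous section $D\mapsto s_D$.

Translation by $s_D$ identifies $E\times D$ with $A\times_BD$. By the Cayley--Hamilton theorem, every length $n$ subscheme of $E\times B$ or of $A$ lying over $D$ is contained in $E\times D$ or $A\times_BD$, respectively. The resulting bijection on subschemes preserves sums, and it is continuous in both directions.
\end{proof}

\subsection{Deformation to integral curves}
The next construction is a standard use of relative Fourier--Mukai transforms; compare \cite{Yo}. The nearby fibers are the fibrations of \cite{De}.

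\begin{prop}\label{deform}
Let $E,F$ be elliptic curves. There is a family $\CX\to\CB\to\Delta$ as in Proposition \ref{special} whose fiber over $0$ is $(E\times F)^{[[n]]}\to F^{((n))}$, and whose restriction over $\Delta\setminus0$ is a fibration as in Theorem \ref{prym}.
\end{prop}

\begin{proof}
On $\hat E\times F$ consider the polarization $H=\{0\}\times F+n(\hat E\times\{0\})$, of type $(1,n)$. Its linear system is $|H|=F^{((n))}$. Deform the pair to a polarized abelian scheme $(\CA,H)$ over a smooth pointed curve $\Delta$, whose very general fiber has Picard rank one. Let $\CB\to\Delta$ be the relative linear system. On the very general fiber all members of $|H|$ are integral. After shrinking $\Delta$, this holds over all of $\Delta\setminus0$.

Let $\CM\to\Delta$ be the moduli space of $H$-stable one-dimensional sheaves with $c_1=H$ and $\chi=1$. Semistable sheaves with $\chi=1$ are stable, so $\CM$ is projective over $\Delta$. It is smooth over $\Delta$ by \cite{Mu}. Its general fiber is connected by (V1), so $\CM_0$ is connected.

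\emph{The special fiber.} Let $\Psi:D^b(E\times F)\to D^b(\hat E\times F)$ be the Fourier--Mukai transform along $E$. For $Z\in(E\times F)^{[n]}$, $P\in\Pic^0E$ and $Q\in\Pic^1F$, put $I=I_Z\otimes(P\boxtimes Q)$ and $\CF=\Psi(I)[1]$. There is an exact sequence
\begin{equation}\label{FM}
0\to\Psi(\CO_Z)\to\CF\to\CO_{P^{-1}}\boxtimes Q\to0,
\end{equation}
where $\CO_{P^{-1}}$ is a skyscraper sheaf on $\hat E$. The sheaf $\Psi(\CO_Z)$ is an iterated extension of $n$ line bundles of degree zero on fibers over $F$. So $\CF$ is pure, with $c_1=H$ and $\chi=1$.

Suppose that $\CF$ is not stable. Then it has a saturated proper subsheaf with $\chi\ge1$, and the quotient has $\chi\le0$. The horizontal curve in the support has multiplicity one, so the subsheaf or the quotient is supported on fibers. Such a subsheaf lies in $\Psi(\CO_Z)$, so it has $\chi\le0$, which is impossible. Such a quotient surjects onto a stable bundle of degree $\le0$ on a fiber. That bundle is $\Psi(\mathcal G)$ for a sheaf $\mathcal G$, and $\Hom(\CF,\Psi(\mathcal G))=\mathrm{Ext}^{-1}(I,\mathcal G)=0$. So $\CF$ is stable.

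Since $\Psi$ is an equivalence, we obtain an open embedding
\[
(E\times F)^{[n]}\times\Pic^0E\times\Pic^1F\to\CM_0 .
\]
The source is proper and the target is connected, so it is an isomorphism.

\emph{Fixing the two determinants.} Let $\CY\subset\CM$ be the locus where $\det\CF=\CO(H)$. Taking Fitting supports gives a map $\CY\to\CB$, which over $\Delta\setminus0$ is the relative compactified Jacobian. Let $\sigma(\CF)$ be the determinant of the full Fourier--Mukai transform of $\CF$. It lies in a torsor under $\CA$. Tensoring $\CF$ by $\CO(p-p')$, for smooth points $p,p'$ of an integral support curve, translates $\sigma(\CF)$ by $p-p'$. So over $\Delta\setminus0$, the map $\sigma$ is equivariant for the summation homomorphism $J\to\CA$. This homomorphism is surjective, because an ample curve generates the surface.

Let $(z_E,z_F)$ be the sum of $Z$. By \eqref{FM}, the support of $\CF$ is $\{P^{-1}\}\times F+\hat E\times\mathrm{pr}_{F*}[Z]$. So on $\CM_0$ the determinant records $(P,z_F)$, and $\CY_0=\{P=\CO,\ z_F=0\}$. Again by \eqref{FM}, on $\CY_0$ the map $\sigma$ records $(z_E,Q)$. Both maps are smooth.

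After an \'etale base change, trivialize the torsor by a section through a point with $z_E=0$. Put $\CX=\sigma^{-1}(0)\subset\CY$. After shrinking $\Delta$, both $\CY$ and $\CX$ are smooth over $\Delta$, and $\CX_0\to\CB_0$ is $(E\times F)^{[[n]]}\to F^{((n))}$.
\end{proof}

\subsection{Perverse filtration and multiplicativity}

\begin{thm}\label{main}
Let $A\to C$ be a proper surjective morphism from a connected commutative algebraic group of dimension $2$ to a quasi-projective curve. Then $h':A^{[[n]]}\to C^{((n))}$ is integrally multiplicative for every $n$. In particular, for every commutative ring $R$,
\[
P_kH^i(A^{[[n]]},R)\cup P_lH^j(A^{[[n]]},R)\subset P_{k+l}H^{i+j}(A^{[[n]]},R).
\]
\end{thm}

\begin{proof}
The case $n=1$ is trivial. By Proposition \ref{coeff} and Lemma \ref{product}, it suffices to show that $(E\times B)^{[[n]]}\to B^{((n))}$ is integrally multiplicative. If $B$ is an elliptic curve, this follows from Proposition \ref{deform}, Theorem \ref{prym} and Proposition \ref{special}(1).

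Let $B=\BC$ or $\BC^*$, and let $\Omega\subset B$ be a relatively compact open neighborhood of the identity. Choose an elliptic quotient $B\to F$ that is injective on the set of sums of $n$ elements of $\Omega$. The divisors supported in $\Omega$ then form an open subset of both $B^{((n))}$ and $F^{((n))}$, and the two fibrations agree over it. So our map is integrally multiplicative over every ball in $B^{((n))}=\BA^{n-1}$.

Torsion-freeness is a local property. The morphism \eqref{obs} is a hypercohomology class of an algebraically constructible complex on $\BA^{n-1}$. Such hypercohomology is unchanged by restriction to a sufficiently large ball, so the class is zero.
\end{proof}

The \emph{divisibility} of a class $\lambda\in H^2(X,\BZ)$ on a compact hyper-K\"ahler manifold is the positive generator of $(\lambda,H^2(X,\BZ))$, for the Beauville--Bogomolov form.

\begin{cor}\label{deftype}
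Let $f:X\to\BP^{n-1}$, $n\ge3$, be a Lagrangian fibration of a compact hyper-K\"ahler manifold of generalized Kummer type. Suppose that $f^*\CO(1)$ has divisibility one, which is automatic if $n$ is squarefree. Then $P_\bullet H^*(X,R)$ is multiplicative for every commutative ring $R$.
\end{cor}

\begin{proof}
The class of $f^*\CO(1)$ is primitive and isotropic, and the square of its divisibility divides $n$ \cite[Theorem 1.1 and Section 2]{Wi}. For $(E\times F)^{[[n]]}\to F^{((n))}$ it lies in the unimodular summand $H^2(E\times F,\BZ)$, so it has divisibility one.

By Eichler's criterion, any two primitive isotropic classes of divisibility one are related by a product of Eichler transvections. These preserve the orientation, have determinant one and act trivially on the discriminant group, so they are monodromy operators \cite[Theorem 2.3]{Mo}. Two such fibrations are deformation equivalent when a parallel transport operator matches their classes $f^*\CO(1)$; see \cite[Proposition 2.9]{Wi} and \cite[Theorem 3.3]{OR}. Now apply Theorem \ref{main}, and Proposition \ref{special}(2) along a chain of discs.
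\end{proof}

Fibrations of higher divisibility involve non-reduced curves, and our method does not cover them.

\subsection{Two counterexamples}
Over $\BQ$, the filtration has a strongly multiplicative splitting \cite[Corollary 4.11]{Zh}. This has no integral analogue.

\begin{prop}\label{nosplit}
For $X=(E\times\BC)^{[[3]]}\to\BA^2$, the group $H^4(X,\BZ)$ is free, while $P_3H^4/P_2H^4$ has $3$-torsion. In particular the filtration does not split, and $Rh'_*\BZ$ is not the direct sum of its shifted perverse cohomology sheaves.
\end{prop}

\begin{proof}
The scaling action gives $H^4(X,\BZ)=H^4(X_0,\BZ)$. This group is free, since $X_0$ is projective of dimension two. By Artin vanishing, $H^j(\BA^2,\CP^k)=0$ unless $0\le j\le2$. The perverse Leray spectral sequence therefore gives $P_3H^4/P_2H^4=H^1(\BA^2,\CP^3)$.

Let $L\subset\BZ^3$ be the lattice of vectors with sum zero. Off the discriminant, $\CP^3$ is the local system $H_1(E)\otimes L$, with monodromy $\mathfrak S_3$. Degree zero sections of a perverse sheaf are determined on a dense Zariski open set, and they extend across codimension two. Since $L^{\mathfrak S_3}=0$, we get $H^0(\BA^2,\CP^3)=0$.

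On the other hand, $(1,1,1)\in L/3L\subset\BF_3^3$ is invariant. Near a nonzero point of the discriminant, $X$ maps by the Hilbert--Chow morphism to a quotient of $(E\otimes L)\times(\text{bidisc})$ by an involution. The $\BF_3$-cohomology of this quotient consists of the local invariants. So invariant sections extend over such points, and then over the origin. Thus $H^0(\BA^2,\CP^3\otimes\BF_3)\ne0$, and $H^1(\BA^2,\CP^3)$ has $3$-torsion.
\end{proof}

Next, let $E_0,F_0,E,F$ be elliptic curves, and let $\eta\in E_0$ have order two. The involution $(z_0,w_0,z,w)\mapsto(z_0+\eta,w_0,-z,-w)$ is free and preserves $dz_0\wedge dw_0+dz\wedge dw$. The projection to $(w_0,\pm w)$ gives a Lagrangian fibration
\[
f:X=(E_0\times F_0\times E\times F)/(\BZ/2)\longrightarrow F_0\times\BP^1 .
\]

\begin{prop}\label{counter}
The perverse filtration of $f$ on $H^*(X,\BF_2)$ is not multiplicative. The perverse filtration of $f\times f\times f$ on $H^*(X^3,\BZ)$ is not multiplicative.
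\end{prop}

\begin{proof}
Choose a circle subgroup $S^1\subset E_0$ containing $\eta$, and consider the three-manifold $M=(S^1\times F)/(\BZ/2)\to\BP^1$. The space $F_0\times M$ is a retract of $X$ over the base. So pull-back embeds $H^*(M,\BF_2)$ in $H^*(X,\BF_2)$, and it preserves the perversity of each class.

The manifold $M$ is the fiber product of two Klein bottles over $S^1/\eta$. On each Klein bottle, choose a degree one class that is nonzero on the fiber circle. Let $a,b\in H^1(M,\BF_2)$ be their pull-backs. On the first Klein bottle $a^2=w_1a$, where $w_1$ is the class of the base. By the Leray--Hirsch theorem, $a^2\ne0$ and $ab\ne0$ on $M$.

A general fiber of $M\to\BP^1$ is homologous to twice a special fiber. Hence $a$ and $b$ vanish on it, which means $a,b\in P_0H^1$. By Artin vanishing, a class in $P_0H^2(M,\BF_2)$ vanishes on the complement of a general fiber. It is then a multiple of the class of that fiber, which is zero modulo $2$. So $P_0H^2(M,\BF_2)=0$, and $ab\notin P_0$. This proves the first assertion.

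On $X^3$, the classes $a\boxtimes1\boxtimes a$ and $1\boxtimes a\boxtimes b$ lie in $P_0$. The integral Bockstein comes from a morphism of complexes of degree one, so their Bocksteins lie in $P_1H^3(X^3,\BZ)$. Modulo $2$, the product of these Bocksteins is
\[
(a^2\boxtimes1\boxtimes a+a\boxtimes1\boxtimes a^2)\,(1\boxtimes a^2\boxtimes b+1\boxtimes a\boxtimes b^2).
\]
Its K\"unneth component of degree $(2,2,2)$ is $a^2\boxtimes a^2\boxtimes ab$. Over a field, perversity is additive under external products, so this component has perversity at least $3$. Thus the product does not lie in $P_2H^6(X^3,\BZ)$.
\end{proof}

\end{document}
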